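\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[boxruled,lined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cls}{\mathrm{class}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\Path}{\mathit{Path}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Sparse subgraphs for minimum cost arborescences\\ in the fault tolerant model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many edges of an $n$-vertex directed graph must be kept so that a cheap spanning arborescence survives any $k$ edge failures. The best previous result, by Dey and Kavitha, handles one failure, loses a factor $2$ in cost, and keeps $O(n^{3/2})$ edges. They asked whether the size can be reduced, whether the exact cost can be preserved, and what happens for $k>1$. We answer all three questions. For one failure, $O(\eps^{-2}n\log^4 n)$ edges give ratio $1+\eps$ for arbitrary non-negative costs. The exact cost can be preserved with $O(n^{3/2})$ edges, and may require $\Omega(n^{4/3})$. For two failures and polynomially bounded integer costs there is a sharp threshold: near-linear size gives ratio $3/2+\eps$, while every ratio below $3/2$ requires $\Omega(n^2)$ edges. For such costs and any fixed $k$, near-linear size gives ratio $k+\eps$.

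The constructions rest on an idea that Baswana, Choudhary and Roditty used for strongly connected components. What can be reached from the vertices of a path is nested, so a whole path can be handled by binary search, and a heavy path decomposition extends this to a tree. To apply the idea to arborescences, we use the dual solution of Edmonds' algorithm to turn the repair of an arborescence into a problem about paths under a few fixed length functions.
\end{abstract}

\section{Introduction}

An arborescence of a directed graph $G=(V,E)$ with root $r$ is a spanning tree that contains a directed path from $r$ to every vertex. Finding one of minimum cost is the directed counterpart of the minimum spanning tree problem. It has been solvable in polynomial time since the work of Chu and Liu~\cite{CL} and Edmonds~\cite{Edm}.

We consider this problem when edges may fail. Let $n=|V|$, let the edge costs be non-negative, and let $\opt(G)$ be the minimum cost of an arborescence, or $\infty$ if there is none. How sparse can a subgraph with the following property be?

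\begin{definition}
A subgraph $H$ of $G$ is a \emph{$(k,\alpha)$-fault tolerant arborescence subgraph}, or \emph{$(k,\alpha)$-FTAS}, if $\opt(H\setminus F)\le\alpha\cdot\opt(G\setminus F)$ for every set $F$ of at most $k$ edges.
\end{definition}

For undirected spanning trees, the union of $k+1$ successive minimum spanning forests preserves the exact optimum. For directed graphs, Dey and Kavitha~\cite{DK} constructed a $(1,2)$-FTAS with $O(n^{3/2})$ edges and posed three problems. Can this size be improved? Is there a sparse subgraph that preserves the exact cost after one failure? Are there sparse subgraphs, exact or approximate, for $k>1$? We are not aware of later progress on them.

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $0<\eps\le 1/2$.
\begin{enumerate}[(i)]
\item Every graph has a $(1,1+\eps)$-FTAS with $O(\eps^{-2}n\log^4 n)$ edges.
\item If the costs are integers in $[0,W]$, there is a $(2,\frac32+\eps)$-FTAS with $n\,(\eps^{-1}\log(nW))^{O(1)}$ edges.
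\item If the costs are integers in $[0,W]$, then for every $k\ge1$ there is a $(k,k+\eps)$-FTAS with $n\,(k\eps^{-1}\log(nW))^{O(k)}$ edges.
\end{enumerate}
The first subgraph can be computed in deterministic polynomial time. For fixed $k$ and $\eps$, the other two can be computed in expected polynomial time.
\end{theorem}

An arborescence has $n-1$ edges, so for fixed $k$ and $\eps$ these sizes are optimal up to powers of $\log n$ and, in (ii) and (iii), of $\log W$. The next theorem deals with exact costs. It also shows that the ratios in (i) and (ii) are the best possible at near-linear size, and that $W$ must appear once $k\ge2$.

\begin{theorem}\label{thm:exact}
\begin{enumerate}[(i)]
\item Every graph has a $(1,1)$-FTAS with $O(n^{3/2})$ edges. Some graphs require $\Omega(n^{4/3})$ edges.
\item There are graphs with costs in $\{0,1\}$ in which every $(2,\alpha)$-FTAS with $\alpha<3/2$ has $\Omega(n^2)$ edges.
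\item For every fixed $\alpha\ge1$, there are graphs with integer costs in $[0,W]$ in which every $(2,\alpha)$-FTAS has $\Omega(n\min\{n,\log W\})$ edges.
\end{enumerate}
\end{theorem}

Two gaps remain. For $k\ge3$ we place the best ratio at near-linear size only between $3/2$ and $k$. We also do not determine the exponent in Theorem~\ref{thm:exact}(i). We prove, however, that it equals the exponent for distance preservers of $n$ vertex pairs in weighted directed graphs.

\subsection{An overview of our result}

Our starting point is the algorithm of Baswana, Choudhary and Roditty~\cite{BCR19} for strongly connected components after failures. They observe that the sets reachable from the successive vertices of an intact path are nested. A binary search on the path therefore involves each vertex of the graph only logarithmically often. A heavy path decomposition then reduces a tree to paths. We apply this idea first to the following restricted problem.

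\medskip
\emph{Given a path $X$ in a tree of zero-length edges, find a sparse subgraph in which, when any one edge of $X$ fails, its head can still be reached almost as cheaply as in the whole graph.}
\medskip

A replacement path consists of a detour that starts before the failure, followed by detours that start after it. In each case the permitted starting points form a nested family, and the binary search applies.

Three further steps lead to Theorem~\ref{thm:main}.

\emph{From arborescences to paths.} Repairing an arborescence also makes some of its old edges unnecessary, and ignoring this saving can lose a factor $2$. We account for the saving with the dual variables of Edmonds' algorithm. The repair becomes the problem of connecting $r$ to the heads of the failed edges. The length function depends on the failures, but a number of length functions independent of $n$ approximates all of them.

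\emph{Arbitrary costs.} The binary search pays for each distance scale. For one failure we show that a vertex used at one scale can be merged into an ancestor at all much larger scales. Each vertex then pays only once.

\emph{Two failures.} Here the second path may have to start at the head of the first failed edge, and we cannot afford to preserve distances from every vertex. We can instead start again from $r$, which pays for the first path twice. Alternatively, we can pass through a vertex chosen by binary search on a heavy path, which pays for the second path twice. The better of the two options has ratio $3/2$.

\subsection{Related work}

Single-source reachability under $k$ failures can be preserved with $2^kn$ edges~\cite{BCR18}. Strongly connected components can be preserved with $O(k4^kn\log n)$ edges~\cite{HSW}, and the logarithm is necessary already for two failures~\cite{LF}. These results do not involve costs.

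Bernstein~\cite{Ber} used divide and conquer along a path, with rounded distances, to approximate replacement paths. Baswana, Choudhary, Hussain and Roditty~\cite{BCHR} preserve single-source distances within a factor $1+\eps$ after one failure using $\tilde O(\eps^{-1}n\log W)$ edges, and show that the factor $\log W$ is needed for that problem. The rounding in Section~\ref{sec:path} follows these two papers. Lemma~\ref{lem:tree} is essentially a special case of~\cite{BCHR}; we prove it because we need a bound on every in-degree.

Coppersmith and Elkin~\cite{CE} introduced pairwise distance preservers, and Theorem~\ref{thm:exact}(i) uses their bounds. Bodwin, Grandoni, Parter and Vassilevska Williams~\cite{BGPV} showed that preserving one weighted distance exactly under two failures can require $\Omega(n^2)$ edges. The graph for Theorem~\ref{thm:exact}(iii) adapts their idea of using two failures to select an edge between two paths.

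\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and recalls two classical tools. Section~\ref{sec:path} solves the restricted problem, and Section~\ref{sec:red} reduces arborescences to paths. Section~\ref{sec:one} gives the construction for one failure, which Section~\ref{sec:many} extends to several failures. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.

\section{Preliminaries}\label{sec:prelim}

The input graph $G$ is simple and has costs $c\ge0$. We assume that every vertex is reachable from $r$ and that no edge enters $r$. Auxiliary graphs may have loops and parallel edges. We say \emph{cost} for $c$ and \emph{length} for other edge weights. We use the following notation.

\begin{itemize}
\item $H\setminus F$: the graph $H$ without the edges of $F$. For a single edge we write $H\setminus f$.
\item $H(U)$: the subgraph of $H$ induced by $U$.
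\item $\dist_H(R,v)$: the distance in $H$ from a vertex or vertex set $R$ to $v$.
\item $P[a,b]$: the part of a path $P$ from $a$ to $b$.
\item $T(v)$: the vertex set of the subtree of $v$ in a rooted forest $T$, including $v$.
\item $\Path(a,b)$: the path in $T$ from an ancestor $a$ to $b$.
\item $f_v$: the edge of $T$ whose head is $v$.
\end{itemize}

An edge \emph{enters} a set if its head is in the set and its tail is not.

Given $0<\eta\le1$, let $\cls(d)=\lfloor\log_{1+\eta}d\rfloor$, with $\cls(0)=-\infty$ and $\cls(\infty)=+\infty$. If $\cls(d')\le\cls(d)$, then $d'\le(1+\eta)d$. The \emph{spread} of a graph is the largest ratio between two of its positive edge lengths, or $1$ if there are none. If the spread is at most $\Lambda$, the lengths of paths fall into $O(\eta^{-1}\log(n\Lambda))$ classes.

\subsection{A heavy path decomposition}

Join each non-leaf vertex of a rooted forest to a child whose subtree is largest. This partitions the vertices into downward paths, called \emph{heavy paths}. Moving to any other child at least halves the size of the subtree, which gives the following bound.

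\begin{lemma}[\cite{ST}]\label{lem:heavy}
A vertex belongs to $T(x_1)$ for at most $1+\log_2 n$ heavy paths $(x_1,\dots,x_p)$.
\end{lemma}

\subsection{The contraction hierarchy}

The next statement records the output of the Chu--Liu--Edmonds algorithm in its primal-dual form. We view a laminar family as a forest ordered by inclusion.

\begin{theorem}[\cite{CL,Edm,Ful}]\label{thm:edm}
In polynomial time one can compute a laminar family $\cL$ of subsets of $V\setminus\{r\}$ containing all singletons, numbers $y_S\ge0$ that sum to $\opt(G)$, and an edge $e_S$ entering each $S\in\cL$, with these properties.
\begin{enumerate}[(i)]
\item For every edge $e$, the sum of $y_S$ over the sets that $e$ enters is at most $c(e)$. Equality holds for the edges $e_S$.
\item If $S\in\cL$ is not a singleton, the edges $e_C$ of its children $C$ have both ends in $S$. After the children are contracted, these edges form one directed cycle through all of them.
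\item After the maximal sets are contracted, their edges $e_S$ form an arborescence rooted at $r$.
\end{enumerate}
If the costs are integers, so are the numbers $y_S$.
\end{theorem}

Let $K=\{e_S:S\in\cL\}$, so that $|K|<2n$. Note that $e_C$ enters only subsets of $C$. For $\cM\subseteq\cL$ we write $y(\cM)=\sum_{S\in\cM}y_S$.

\section{Preserving detours around a given path}\label{sec:path}

Let $J$ be a directed graph on $n$ vertices with non-negative lengths and spread at most $\Lambda$. We begin with nested sets of sources.

\begin{lemma}\label{lem:nested}
Let $R_1\subseteq\dots\subseteq R_p$ be vertex sets, where $p\le n$. One can compute in polynomial time a subgraph $J'$ with maximum in-degree $O(\eps^{-1}\log^2n\log(n\Lambda))$ such that $\dist_{J'}(R_i,v)\le(1+\eps)\dist_J(R_i,v)$ for all $i$ and $v$.
\end{lemma}

\begin{proof}
Let $h=\lceil\log_2(p+1)\rceil$ and $\eta=\eps/(2h)$. Put $d_i(v)=\dist_J(R_i,v)$ for $1\le i\le p$, together with $d_0(v)=\infty$ and $d_{p+1}(v)=d_p(v)$. Then $d_i(v)$ is non-increasing in $i$. We start with no edges and call Search$(0,p+1)$, shown in Algorithm~\ref{alg:search}. The calls with $j-i\ge2$ occupy at most $h$ levels of recursion, and every index in $[1,p]$ is the midpoint of one of them.

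\begin{algorithm}[ht]
\If{$j-i\ge2$}{
$\mu\gets\lceil(i+j)/2\rceil$\;
$A\gets\{v:\cls(d_i(v))\ne\cls(d_j(v))\}$\;
Compute a shortest path forest of $J$ from $R_\mu$\;
Add to $J'$ the edges of this forest whose heads are in $A$\;
Search$(i,\mu)$\;
Search$(\mu,j)$\;
}
\caption{Search$(i,j)$}\label{alg:search}
\end{algorithm}

The intervals at one level have disjoint interiors. By monotonicity, a vertex belongs to $A$ in at most as many of them as there are classes. Its in-degree is therefore $O(h\eta^{-1}\log(n\Lambda))$.

We show by induction on $l$ that the midpoint $\mu$ of a call at level $l\ge1$ satisfies $\dist_{J'}(R_\mu,v)\le(1+\eta)^l d_\mu(v)$. Suppose $d_\mu(v)<\infty$, and consider the forest path from $R_\mu$ to $v$. If all its vertices are in $A$, the path lies in $J'$.

Otherwise let $u$ be its last vertex outside $A$. The part after $u$ lies in $J'$. Since $d_j(u)\le d_\mu(u)\le d_i(u)$, these three numbers have the same class. Hence $d_i(u)\le(1+\eta)d_\mu(u)<\infty$. In particular $i\ge1$, so $i$ was a midpoint at an earlier level. As $R_i\subseteq R_\mu$,
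\[
\dist_{J'}(R_\mu,u)\le(1+\eta)^{l-1}d_i(u)\le(1+\eta)^l d_\mu(u).
\]
Appending the rest of the forest path completes the induction. Finally, $(1+\eta)^h\le1+\eps$.
\end{proof}

Two applications of the lemma solve the restricted problem.

\begin{theorem}\label{thm:path}
Let $T$ be an arborescence of $J$ whose edges have length zero, and let $X=(x_1,\dots,x_p)$ be a downward path of $T$. One can compute in polynomial time a set $E_X$ of edges with heads in $T(x_1)$, of which $O(\eps^{-1}\log^2n\log(n\Lambda))$ enter each vertex, such that every $t\ne r$ on $X$ satisfies
\[
\dist_{(T\cup E_X)\setminus f_t}(r,t)\le(1+\eps)\dist_{J\setminus f_t}(r,t).
\]
\end{theorem}

\begin{proof}
Call the tree edges with heads on $X$ \emph{spine edges}. Let $J_X$ consist of all other edges of $J$ with heads in $T(x_1)$. Apply Lemma~\ref{lem:nested} to $J_X$ twice: once with the sets
\[
R_i=(V\setminus T(x_1))\cup\{x_1,\dots,x_{i-1}\},
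\]
and once with the suffixes $\{x_b,\dots,x_p\}$. Let $E_X$ be the union of the two outputs.

Let $t=x_i$, and take a shortest path from $r$ to $t$ in $J\setminus f_t$. Consider its part after its last vertex in $R_i$. All edges of this part have heads in $T(x_1)$, and its spine edges have heads $x_b$ with $b>i$. Deleting the spine edges leaves segments in $J_X$. The first segment starts in $R_i$, and each of the others starts at some $x_b$ with $b>i$.

Replace the first segment by a path in $E_X$ from $R_i$ to the same endpoint. The start of this path is outside $T(t)$, so $T\setminus f_t$ reaches it from $r$. Replace a segment that starts at $x_b$ by a path in $E_X$ from $\{x_b,\dots,x_p\}$ to the same endpoint. Its start is reached from $x_b$ along $X$ without using $f_t$. Tree edges have length zero, and each segment grows by a factor of at most $1+\eps$.
\end{proof}

\section{From arborescences to paths}\label{sec:red}

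Let $F$ be a set of at most $k$ failed edges. Its \emph{terminals} are the heads of the edges in $F\cap K$. A \emph{connector} is an edge set in which every terminal is reachable from $r$. A set $S\in\cL$ is \emph{damaged} if $e_C\in F$ for some $C\subsetneq S$. Let $\cD(F)$ be the family of damaged sets. Singletons are undamaged, and so are all members of $\cL$ contained in an undamaged set.

\begin{lemma}\label{lem:extend}
Let $B$ be a connector, whose edges need not belong to $G$. Then $B\cup(K\setminus F)$ contains an arborescence $A$ that enters every undamaged set exactly once, and such that no edge of $A\setminus B$ enters a damaged set.
\end{lemma}

\begin{proof}
Call the maximal undamaged sets \emph{atoms}. They partition $V\setminus\{r\}$. Contract them, and consider the edges of $B$ together with the edges $e_C\notin F$ of atoms $C$. We claim that all atoms are reachable from $r$.

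An unreachable atom $C$ contains no terminal. Hence $e_C\notin F$, and the tail of $e_C$ lies in another unreachable atom. If the claim fails, following these edges backwards gives a cycle of atoms.

The tail of $e_C$ lies in a sibling $C'$ of $C$, where maximal sets count as siblings. All proper supersets of $C'$ are damaged, so the atom containing this tail is a subset of $C'$. Thus depth in the forest $\cL$ never decreases along the backward walk, and it stays the same only when we move to a sibling. So the atoms of the cycle are siblings. By Theorem~\ref{thm:edm}(iii) they have a parent $S$, and by (ii) they are all of its children. None of them is damaged and none of their edges has failed. Hence $S$ is undamaged, contradicting the maximality of atoms.

Choose an arborescence of the contracted graph from these edges, and expand the atoms recursively. When a non-singleton undamaged set is entered at a vertex $v$, add $e_C$ for each of its children $C$ that does not contain $v$. Each child is then entered exactly once, and we continue inside it. The added edges have not failed. Every edge used outside $B$ is an edge $e_C$ with $C$ undamaged, so it enters only undamaged sets.
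\end{proof}

For $\cM\subseteq\cL$ define the length function
\[
\ell_\cM(e)=c(e)-\sum\{y_S: S\in\cL\setminus\cM,\ e\text{ enters }S\}.
\]
We have $0\le\ell_\cM\le c$, and $\ell_\cM$ grows with $\cM$. For $e\in K$, the length $\ell_\cM(e)$ is the sum of $y_S$ over the sets of $\cM$ that $e$ enters. The natural choice for $F$ is $\cM=\cD(F)$. We show next that a few choices approximate all of these. Throughout, let $\tau=\eps\cdot\opt(G)$.

\begin{lemma}\label{lem:types}
There are at most $(2k/\eps+2)^k$ families $\cM$, called \emph{types}, such that each $F$ with $|F|\le k$ can be assigned a type $\cM\supseteq\cD(F)$ with $y(\cM\setminus\cD(F))\le\tau$.
\end{lemma}

\begin{proof}
If $\opt(G)=0$, use the single type $\cL$. Otherwise traverse the forest $\cL$ depth first, spending time $y_S$ on opening $S$ and time $y_S$ on closing it. The traversal takes time $2\,\opt(G)$. Let $\theta(C)$ be the moment just before $C$ is opened. At that moment the open sets are exactly the proper supersets of $C$.

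Group the sets $C$ by the value of $\lfloor k\theta(C)/\tau\rfloor$. There are at most $2k/\eps+1$ groups. For a group $\Gamma$, let $\cM_\Gamma$ consist of all proper supersets in $\cL$ of its members. Fix $C\in\Gamma$. A set of $\cM_\Gamma$ that is not a proper superset of $C$ is opened or closed between the first and last moments of $\Gamma$. The total $y$-value of such sets is therefore at most $\tau/k$.

The types are the unions of at most $k$ families $\cM_\Gamma$. We assign to $F$ the union over the groups that contain some $C$ with $e_C\in F$.
\end{proof}

For a set $F$ of type $\cM$, let $\con(H,F)$ be the minimum $\ell_\cM$-length of a connector in $H\setminus F$. The next theorem says that it is enough to preserve this quantity.

\begin{theorem}\label{thm:red}
Let $K\subseteq H\subseteq G$ and $\alpha\ge1$. If $\con(H,F)\le\alpha\,\con(G,F)+\beta$, then
\[
\opt(H\setminus F)\le\alpha\,\opt(G\setminus F)+\tau+\beta.
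\]
\end{theorem}

\begin{proof}
Assume $\opt(G\setminus F)<\infty$, and write $\cD=\cD(F)$. An arborescence of $G\setminus F$ is a connector, and it enters every set of $\cL$. Hence
\[
\opt(G\setminus F)\ge y(\cL\setminus\cM)+\con(G,F).
\]
Now apply Lemma~\ref{lem:extend} to a shortest connector $B$ in $H\setminus F$. The resulting arborescence $A$ lies in $H\setminus F$. It enters each undamaged set once, and $\ell_\cD(A\setminus B)=0$. Therefore
\[
c(A)=y(\cL\setminus\cD)+\ell_\cD(A)\le y(\cL\setminus\cM)+\tau+\ell_\cM(B).
\]
The two inequalities give the claim.
\end{proof}

Since $\opt(G)\le\opt(G\setminus F)$, each additive term $\tau$ adds at most $\eps$ to the ratio.

\section{Main construction}\label{sec:one}

With one failure there is at most one terminal, namely the head of the failed edge. A connector is then just a path. We first preserve such paths when the spread is bounded.

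\begin{lemma}\label{lem:tree}
Let $J$ have spread at most $\Lambda$, and let $T$ be an arborescence of $J$ with zero-length edges. One can compute in polynomial time a subgraph $J'\supseteq T$ with maximum in-degree $O(\eps^{-1}\log^3n\log(n\Lambda))$ such that $\dist_{J'\setminus f_t}(r,t)\le(1+\eps)\dist_{J\setminus f_t}(r,t)$ for all $t\ne r$.
\end{lemma}

\begin{proof}
Add to $T$ the set $E_X$ of Theorem~\ref{thm:path} for every heavy path $X$ of $T$. By Lemma~\ref{lem:heavy}, each vertex receives edges from $O(\log n)$ of these sets.
\end{proof}

\subsection{Removing the dependence on the spread}

\begin{lemma}\label{lem:scale}
Let $G$ have arbitrary non-negative lengths $\ell$, and let $\eps\ge1/n$. One can compute in polynomial time a subgraph $H$ with $O(\eps^{-1}n\log^4n)$ edges such that, for every edge $f$ with head $t$,
\[
\dist_{H\setminus f}(r,t)\le(1+2\eps)\dist_{G\setminus f}(r,t).
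\]
\end{lemma}

\begin{proof}
Put a shortest path tree $T$ from $r$ into $H$. This handles every $f\notin T$. Replace $\ell(u,v)$ by $\ell(u,v)+\dist_G(r,u)-\dist_G(r,v)$. The lengths stay non-negative, and tree edges get length zero. All paths from $r$ to $t$ become shorter by the same non-negative amount, so it suffices to prove the lemma for the new lengths.

Let $\delta(t)=\dist_{G\setminus f_t}(r,t)$. Vertices with $\delta(t)=\infty$ need nothing. Those with $\delta(t)=0$ are handled by applying Lemma~\ref{lem:tree} to the zero-length edges. Let $M=\lceil n/\eps\rceil$, and give any other vertex $t$ the \emph{scale} $g$ for which $M^g\le\delta(t)<M^{g+1}$.

We treat even and odd scales in two independent runs and take the union of the results. A run starts with $H=T$ and has one phase for each of its scales that occurs, in increasing order. Phase $g$ adds only edges shorter than $M^{g+1}$. Thus all edges of $H$ are shorter than $M^{g-1}$ when phase $g$ begins.

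\paragraph{Links.}
During a run a vertex $w$ may receive, once, a pointer $\link(w)$ to a proper ancestor. We maintain two invariants.
\begin{enumerate}[(L1)]
\item $H$ has a path from $w$ to $\link(w)$ inside $T(\link(w))$.
\item If $t'\ne\link(w)$ lies on $\Path(\link(w),w)$, then $w$ is reachable from $r$ in $H\setminus f_{t'}$.
\end{enumerate}
Let $\lambda(z)$ be the vertex at which the chain of links from $z$ ends; it is $z$ itself if $z$ has no link. The invariants extend to whole chains.
\begin{enumerate}[(C1)]
\item $H$ has a path from $z$ to $\lambda(z)$ inside $T(\lambda(z))$.
\item If $t'\ne\lambda(z)$ lies on $\Path(\lambda(z),z)$, then $z$ is reachable from $r$ in $H\setminus f_{t'}$.
\end{enumerate}
For (C1), concatenate the paths of (L1). For (C2), apply (L2) to the highest vertex $w$ of the chain that lies in $T(t')$, and continue along $\Path(w,z)$.

\paragraph{Phase $g$.}
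Build a graph $J$ as follows. It contains the edges of $H$, with length zero. For each edge $e=(u,z)\notin H$ with $\ell(e)<M^{g+1}$, it also contains a \emph{redirected} edge $(u,\lambda(z))$. This edge has length $\ell(e)$ if $\ell(e)\ge M^{g-1}$, and zero otherwise. The spread of $J$ is at most $M^2$. Lemma~\ref{lem:tree} gives a subgraph $J'$ with maximum in-degree $\Delta=O(\eps^{-1}\log^4n)$.

Let $t$ have scale $g$. We claim that $\dist_{J\setminus f_t}(r,t)\le\delta(t)$. Take a shortest path from $r$ to $t$ in $G\setminus f_t$. Its last vertex that is reachable from $r$ in $H\setminus f_t$ has distance zero in $J\setminus f_t$. Every later vertex $z$ lies in $T(t)$, and (C2) shows that $\lambda(z)\in T(t)$ too. A later edge $(u,z)\notin H$ can therefore be replaced by its redirected edge followed by $\Path(\lambda(z),z)$. This proves the claim.

Among the shortest paths from $r$ to $t$ in $J'\setminus f_t$, choose $Q_t$ with the fewest edges outside $T$. Its length is at most $(1+\eps)\delta(t)$, and it has two properties.
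\begin{enumerate}[(a)]
\item Every non-tree edge of $Q_t$ has its head in $T(t)$. Hence $Q_t$ never leaves $T(t)$ after entering it.
\item If a non-tree edge of $Q_t$ has head $w$, then no vertex before $w$ on $Q_t$ lies on $\Path(t,w)$.
\end{enumerate}
If either property failed, we could replace a part of $Q_t$ by a tree path that avoids $f_t$, and so use fewer non-tree edges.

For every $t$ of scale $g$, add to $H$ the originals of the redirected edges on $Q_t$. Then consider each vertex $w$ that is the head of a redirected edge on some $Q_t$ with $t\ne w$. Choose one such $t$ and set $\link(w)=t$. The vertex $w$ had no link before, because it is a value of $\lambda$. This ends the phase.

\paragraph{Approximation.}
Replace each redirected edge of $Q_t$, say with head $w$, by its original followed by the path of (C1), which lies inside $T(w)$. Call the resulting walk $\widehat Q_t$. By (a) we have $w\in T(t)$, so $\widehat Q_t$ lies in $H\setminus f_t$. Extract a simple path from it. Each edge of this path is either an old edge of $H$, and so shorter than $M^{g-1}$, or exceeds its redirected edge in length by less than $M^{g-1}$. The path therefore has length at most
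\[
(1+\eps)\delta(t)+nM^{g-1}\le(1+2\eps)\delta(t).
\]

\paragraph{Invariants.}
Suppose we set $\link(w)=t$. By (a), the part of $\widehat Q_t$ that comes from $Q_t[w,t]$ stays in $T(t)$. This gives (L1).

For (L2), let $t'\ne t$ lie on $\Path(t,w)$, and let $u$ be the parent of $t'$. We show that the part of $\widehat Q_t$ that comes from $Q_t[r,w]$ avoids $f_{t'}$. By (b), $u$ is not on $Q_t[r,w]$, so that path avoids $f_{t'}$. The originals of redirected edges are not tree edges. A path inserted inside $T(w')$ can use $f_{t'}$ only if $u\in T(w')$. Since $w'\in T(t)$, the vertex $w'$ would then lie on $\Path(t,u)$ and precede $w$ on $Q_t$, contrary to (b).

\paragraph{Size.}
Each path $Q_t$ has one edge with head $t$, which accounts for at most $n$ added edges. Every other added edge is the original of an edge of $J'$ whose head receives its link in that phase. This happens once per vertex. A run therefore adds at most $n(\Delta+1)$ edges.
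\end{proof}

We can now prove the first part of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $\eps<1/n$, take $H=G$. Otherwise apply Lemma~\ref{lem:scale} to $\ell_\cM$ for each of the $O(1/\eps)$ types with $k=1$. Let $H$ be the union of the outputs and $K$. Then $\con(H,F)\le(1+2\eps)\con(G,F)$ whenever $|F|\le1$. Theorem~\ref{thm:red} gives ratio $1+3\eps$, and we rescale $\eps$.
\end{proof}

\section{Extension to handle several failures}\label{sec:many}

In this section the costs are integers in $[0,W]$, and hence so are all lengths $\ell_\cM$.

\subsection{Paths from a fixed vertex}

We need an auxiliary lemma that preserves distances from one vertex under $k$ failures. The case $k=1$ is in~\cite{BCHR}. The proof below doubles a sampling rate and counts the requests that the sample does not serve, in the spirit of Clarkson~\cite{Cla}.

A \emph{request} is a pair $(F,P)$, where $|F|\le k$ and $P$ is a path that avoids $F$. A request $(F',P')$ \emph{helps} another request $(F,P)$ at $v$ if some vertex $x$ strictly precedes $v$ on both paths, $P'[x,v]$ avoids $F$, and
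\[
\cls(\ell(P'[x,v]))\le\cls(\ell(P[x,v])).
\]
Let $b$ be the number of classes of path lengths.

\begin{lemma}\label{lem:help}
Let $(F_i,P_i)$, $i\in I$, be requests whose paths all go from a vertex $s$ to a vertex $v\ne s$, with lengths in one class. If none of them helps another at $v$, then $|I|\le(3kb)^k$, where this bound is $1$ for $k=0$.
\end{lemma}

\begin{proof}
For $i\ne j$ the set $F_i$ meets $P_j$, since otherwise $j$ helps $i$ with $x=s$. This settles $k=0$.

Let $k\ge1$. Let $g_{ij}$ be the last edge of $F_i$ on $P_j$, and let $\beta_{ij}$ be the class of the length of $P_j$ from the tail of $g_{ij}$ to $v$. By averaging over pairs, some index $a$ has $\beta_{ja}\ge\beta_{aj}$ for at least $(|I|-1)/2$ indices $j\neq a$. Among these indices, a set $I'$ of size at least $(|I|-1)/(2kb)$ shares one edge $g=g_{aj}$ and one class $\beta=\beta_{aj}$. For $j\in I'$, let $P'_j$ be the part of $P_j$ that starts at the tail of $g$.

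We claim that $g_{ia}\notin P'_j$ for all $i,j\in I'$. Suppose otherwise, and let $x$ be the tail of $g_{ia}$. The edge $g_{ia}$ lies on $P_a$, whereas $g\in F_a$. So the two edges differ, and $g_{ia}$ comes after $g$ on $P_j$. Then $P_j[x,v]$ avoids $F_a$. Its class is at most $\beta$, and $\beta\le\beta_{ia}$, which is the class of $P_a[x,v]$. Thus $j$ helps $a$, a contradiction.

It follows that the requests $(F_i\setminus\{g_{ia}\},P'_i)$, $i\in I'$, satisfy the hypotheses with $k-1$ in place of $k$. By induction,
\[
|I|\le1+2kb\,(3kb)^{k-1}\le(3kb)^k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:source}
Let $J$ be a simple directed graph on $n'\le n$ vertices with integer lengths in $[0,W]$, and let $s$ be one of its vertices. There is a subgraph $J'$ with $n'(k\eps^{-1}\log(nW))^{O(k)}$ edges such that
\[
\dist_{J'\setminus F}(s,z)\le(1+\eps)\dist_{J\setminus F}(s,z)
\]
for all $z$ and all $|F|\le k$. For fixed $k$ it can be computed in expected polynomial time.
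\end{lemma}

\begin{proof}
For each $F$ and each $z$ reachable from $s$ in $J\setminus F$, create a request whose path is a shortest path from $s$ to $z$ in $J\setminus F$. Choose $h=O(k\log n)$, $h\ge1$, so that there are at most $2^h$ requests. Let $\eta=\eps/(2h)$. Then $b=O(k\eps^{-1}\log n\log(nW))$.

Start with no edges and perform $h$ rounds. In round $i$, sample each request independently with probability $p=2^{i-h}$, and add the paths of the sampled requests to $J'$. Then update every request $(F,P)$ by scanning $P$ backwards, always referring to the paths as they were at the start of the round. If a sampled request $(F',P')$ helps $(F,P)$ at the current vertex $v$ by way of $x$, use $P'[x,v]$ and continue from $x$. Otherwise keep the edge of $P$ with head $v$ and continue from its tail. Finally extract a simple path from the resulting walk.

An update keeps the path disjoint from $F$ and multiplies its length by at most $1+\eta$. The last round samples every request. Since $(1+\eta)^h\le1+\eps$, the distance bound follows.

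For the size, fix a round and a vertex $v\ne s$. For each request $q$ whose path contains $v$, let $d_q$ be the number of requests that help it at $v$. Put $\phi=b(3kb)^k$. By Lemma~\ref{lem:help}, applied to each class, any $\phi+1$ of these requests contain one that helps another at $v$.

Consider the requests with $d_q<d$, and join two of them if one helps the other at $v$. Every subgraph of this graph has average degree at most $2(d-1)$. It therefore has an independent set containing at least a $1/(2d)$ fraction of its vertices. So at most $2d\phi$ requests have $d_q<d$.

After the update, the path of $q$ can enter $v$ by an edge outside $J'$ only if its old path contained $v$ and none of its $d_q$ helpers was sampled. The expected number of such requests is at most
\[
\sum_q(1-p)^{d_q}=\sum_{d\ge1}p(1-p)^{d-1}\,|\{q:d_q<d\}|\le\frac{2\phi}{p}.
\]
The next round samples with probability $2p$, so it adds at most $4\phi$ edges into $v$ in expectation. The first round samples at most two requests in expectation. Hence the expected size is at most $4\phi hn'$. We repeat the construction until the size is at most twice this bound.
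\end{proof}

By reversing all edges, the same lemma preserves distances \emph{to} a fixed vertex.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For each type $\cM$, apply Lemma~\ref{lem:source} to $G$ with source $r$ and lengths $\ell_\cM$. Let $H$ be the union of the outputs and $K$. Each of the at most $k$ terminals of $F$ has distance at most $\con(G,F)$ from $r$ in $G\setminus F$. Thus $\con(H,F)\le k(1+\eps)\con(G,F)$. Apply Theorem~\ref{thm:red}, and replace $\eps$ by $\eps/(2k)$.
\end{proof}

\subsection{The optimal ratio for two failures}

Let $k=2$. Fix a type $\cM$ that is assigned to some failure set, and measure all lengths by $\ell=\ell_\cM$.

\begin{lemma}\label{lem:forest}
For every $F$ of type $\cM$, the set $K\setminus F$ contains a spanning forest $T_F$, directed away from its roots, with $\ell(T_F)\le\tau$. Every root is $r$ or a terminal of $F$.
\end{lemma}

\begin{proof}
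Let $B$ consist of artificial edges from $r$ to the terminals. Take $T_F=A\setminus B$, with $A$ given by Lemma~\ref{lem:extend}. This forest enters no damaged set and enters every other set at most once. Hence $\ell(T_F)\le y(\cM\setminus\cD(F))\le\tau$.
\end{proof}

Choose one set $F_0$ of type $\cM$, and let $T=T_{F_0}$. This forest has at most three roots.

Let $X=(x_1,\dots,x_p)$ be a heavy path of $T$. For $v\in T(x_1)$, let $\pi(v)$ be the largest $i$ with $v\in T(x_i)$. Consider the intervals of a binary search on $[1,p]$: an interval with midpoint $\mu$ splits into its parts strictly to the left and strictly to the right of $\mu$. For each such interval $I$ let
\[
V_I=\{v\in T(x_1):\pi(v)\in I\},
\]
and call $x_\mu$ its \emph{hub}. By Lemma~\ref{lem:heavy}, each vertex belongs to $O(\log^2n)$ sets $V_I$ over all heavy paths.

We put into $H$ the edges of $K$ and the subgraphs of Lemma~\ref{lem:source} that preserve distances
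\begin{itemize}
\item from and to each root of $T$, in the graph $G$, and
\item from and to the hub of each interval $I$, in the graph $G(V_I)$.
\end{itemize}
Over all $O(\eps^{-2})$ types, this gives $n(\eps^{-1}\log(nW))^{O(1)}$ edges.

\begin{lemma}\label{lem:second}
Let $F=\{e_1,e_2\}$ have type $\cM$ and distinct terminals $t_1,t_2$, where $t_i$ is the head of $e_i$. Let $L=\dist_{G\setminus F}(\{r,t_1\},t_2)$. Then
\[
\dist_{H\setminus F}(\{r,t_1\},t_2)\le2(1+\eps)(L+\tau).
\]
\end{lemma}

\begin{proof}
It suffices to find such a walk in $H\setminus e_2$. If it visits $t_1$, its part after the last visit avoids $e_1$ as well. Assume $L<\infty$, and let $P$ be a path of length $L$ from $\{r,t_1\}$ to $t_2$ in $G\setminus F$.

\emph{Case 1: some vertex $w$ of $P$ is reachable in $T\setminus e_2$ from a root $\rho$ of $T$.}
Following $T$ to $w$ and then $P$ shows that $\dist_{G\setminus e_2}(\rho,t_2)\le\tau+L$. In $T_F$, the vertex $\rho$ is within distance $\tau$ from one of $r,t_1,t_2$. Hence $\dist_{G\setminus F}(\{r,t_1\},\rho)\le L+\tau$. The graph $H$ preserves both distances within a factor $1+\eps$, and we concatenate the two paths at $\rho$.

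\emph{Case 2: there is no such vertex.}
Then $e_2\in T$, the path $P$ lies in $T(t_2)$, and it starts at $t_1$. Let $t_2=x_j$ on its heavy path, and let $w$ be a vertex of $P$ that maximizes $\pi(w)$. All vertices of $P$ have their $\pi$-value in $[j,\pi(w)]$.

Follow the binary search for $j$ until a midpoint $\mu$ first falls in $[j,\pi(w)]$. The interval $I$ at that step contains $[j,\pi(w)]$. The walks
\[
P\text{ followed by }\Path(x_j,x_\mu),
\qquad
\Path(x_\mu,w)\text{ followed by }P[w,t_2]
\]
therefore lie in $G(V_I)\setminus e_2$. Each has length at most $L+\tau$. The graph $H$ approximates both within a factor $1+\eps$, and we concatenate the two paths at the hub $x_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\opt(G\setminus F)<\infty$. Since $r$ is a root of $T$, distances from $r$ are preserved within a factor $1+\eps$. This suffices if $F$ has at most one terminal.

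Otherwise a shortest connector consists of three edge-disjoint paths, possibly empty: from $r$ to a vertex $z$, from $z$ to $t_1$, and from $z$ to $t_2$. Name the terminals so that $z$ is reachable in $T_F$ from $r$ or from $t_1$. Put
\[
L_1=\dist_{G\setminus F}(r,t_1),\qquad L_2=\dist_{G\setminus F}(\{r,t_1\},t_2).
\]
Then $L_1+L_2\le\con(G,F)+\tau$.

In $H\setminus F$ we reach $t_1$ by a path of length at most $(1+\eps)L_1$. We can reach $t_2$ either directly from $r$, with length at most $(1+\eps)(L_1+L_2)$, or by Lemma~\ref{lem:second}. The better option is at most the average of the two, so
\[
\con(H,F)\le(1+\eps)\Big(\tfrac32(L_1+L_2)+\tau\Big)
\le(1+\eps)\Big(\tfrac32\con(G,F)+\tfrac52\tau\Big).
\]
Theorem~\ref{thm:red} gives ratio $3/2+O(\eps)$, and we rescale $\eps$.
\end{proof}

\section{Exact costs and lower bounds}\label{sec:exact}

\subsection{One failure}

Let $D(n)$ be the least number such that, for any $n$ pairs of vertices in any $n$-vertex directed graph with non-negative lengths, some subgraph with at most $D(n)$ edges preserves the distances of all these pairs. Coppersmith and Elkin~\cite{CE} proved that $D(n)=O(n^{3/2})$ and $D(n)=\Omega(n^{4/3})$. Theorem~\ref{thm:exact}(i) thus follows from the next statement.

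\begin{theorem}
Every $n$-vertex graph has a $(1,1)$-FTAS with at most $D(n)+2n$ edges. There is a graph on $2n+1$ vertices in which every $(1,1)$-FTAS has at least $D(n)$ edges.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Fix a minimum cost arborescence $T$. For $T\subseteq H\subseteq G$, define a graph $Y_H$ on $V\setminus\{r\}$. It has an arc from $z$ to $v$ of length $c(e)-c(f_v)$ whenever $e=(u,v)\in H\setminus T$ and $f_z$ lies on the undirected path of $T$ between $u$ and $v$. We label this arc by $e$.

Arborescences are the common bases of a graphic matroid and a partition matroid. The graph $Y_H$ is their exchange graph at $T$, with the non-tree elements suppressed. The optimality criterion for weighted matroid intersection (see~\cite{BCG} or~\cite[Chapter 41]{Sch}) states that, for any costs, $T$ has minimum cost in $H$ if and only if $Y_H$ has no negative cycle.

Let $\gamma_H(t)$ be the minimum length of a cycle of $Y_H$ through $t$. Increase $c(f_t)$ by $\theta\ge0$. Every simple cycle through $t$ becomes shorter by $\theta$, and the other cycles do not change. So $T$ remains optimal exactly when $\theta\le\gamma_H(t)$. By definition, it also remains optimal exactly when $c(T)+\theta\le\opt(H\setminus f_t)$. Hence
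\[
\opt(H\setminus f_t)=c(T)+\gamma_H(t).
\]

A shortest cycle through $t$ in $Y_G$ consists of a shortest path from $t$ to some $z_t$ and an arc from $z_t$ to $t$. As $Y_G$ has no negative cycle, vertex potentials make its lengths non-negative. Take a distance preserver for the pairs $(t,z_t)$, together with the closing arcs. Let $H$ consist of $T$ and the labels of all these arcs. Then $\gamma_H(t)=\gamma_G(t)$ for all $t$. A failure outside $T$ does not affect the optimum, so $H$ is a $(1,1)$-FTAS.

\emph{Lower bound.} Let $J$, with pairs $(s_i,t_i)$ for $1\le i\le n$, require $D(n)$ edges. We may assume that each $s_i$ reaches $t_i$. Let $M$ exceed the total length of $J$, and use the lengths of $J$ as costs. Add a zero-cost path $r=x_0,x_1,\dots,x_n$, and zero-cost edges from $x_n$ to all vertices of $J$. For each $i$, add an edge $(x_{i-1},s_i)$ of cost $(n+1-i)M$ and an edge $(t_i,x_i)$ of cost $iM$.

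Let $(x_{i-1},x_i)$ fail. A shortest $s_i$--$t_i$ path of $J$ extends to an arborescence of cost
\[
(n+1)M+\dist_J(s_i,t_i)<(n+2)M.
\]
In any arborescence, the path from $r$ to $x_i$ uses an edge $(x_{a-1},s_a)$ with $a\le i$ and ends with $(t_i,x_i)$. If its cost is below $(n+2)M$, then $a=i$ and the part between these two edges lies in $J$. Hence a $(1,1)$-FTAS contains a shortest $s_i$--$t_i$ path of $J$ for every $i$.
\end{proof}

\subsection{Two failures}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(ii)]
Take a zero-cost path $r=x_0,x_1,\dots,x_p$ and further vertices $u_1,\dots,u_p$. For all $1\le i,j\le p$, add $(x_p,u_i)$ with cost $0$, and $(r,u_i)$ and $(u_i,x_j)$ with cost $1$.

Let $F=\{(x_p,u_i),(x_{j-1},x_j)\}$. The edges $(r,u_i)$ and $(u_i,x_j)$ extend to an arborescence of $G\setminus F$ of cost $2$. An arborescence that avoids both $F$ and $(u_i,x_j)$ must contain $(r,u_i)$ and an edge $(u_{i'},x_j)$ with $i'\ne i$. If it had no third edge of cost $1$, it would contain the cycle $x_j,\dots,x_p,u_{i'},x_j$. So its cost is at least $3$. For $\alpha<3/2$, a $(2,\alpha)$-FTAS therefore contains all $p^2$ edges $(u_i,x_j)$.
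\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(iii)]
Let $\beta=\lfloor\alpha\rfloor+1$ and $q=\min\{p,1+\lfloor\log_\beta W\rfloor\}$. Take two zero-cost paths $r=x_1,\dots,x_p$ and $u_1,\dots,u_p$, and zero-cost edges from $u_p$ to all other vertices except $r$. Whenever $0\le j-i<q$, add a \emph{crossing} edge $(x_i,u_j)$ of cost $\beta^{j-i}\le W$. There are at least $pq/2$ crossing edges.

Fix a crossing edge $(x_i,u_j)$. Let $F$ consist of $(x_i,x_{i+1})$ and $(u_{j-1},u_j)$, whichever of them exist. The crossing edge extends to an arborescence of $G\setminus F$ of cost $\beta^{j-i}$. Every path from $r$ to $u_p$ in $G\setminus F$ uses a crossing edge $(x_{i'},u_{j'})$ with $i'\le i$ and $j'\ge j$. Any such edge other than $(x_i,u_j)$ costs at least $\beta^{j-i+1}>\alpha\beta^{j-i}$. Hence a $(2,\alpha)$-FTAS contains every crossing edge.
\end{proof}

\begin{thebibliography}{99}

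\bibitem{BCHR} S.~Baswana, K.~Choudhary, M.~Hussain and L.~Roditty. Approximate single-source fault tolerant shortest path. \emph{ACM Trans. Algorithms} 16, 2020.

\bibitem{BCR18} S.~Baswana, K.~Choudhary and L.~Roditty. Fault-tolerant subgraph for single-source reachability: general and optimal. \emph{SIAM J. Comput.} 47, 2018.

\bibitem{BCR19} S.~Baswana, K.~Choudhary and L.~Roditty. An efficient strongly connected components algorithm in the fault tolerant model. \emph{Algorithmica} 81, 2019. arXiv:1610.04010.

\bibitem{Ber} A.~Bernstein. A nearly optimal algorithm for approximating replacement paths and $k$ shortest simple paths in general graphs. In \emph{SODA}, 2010.

\bibitem{BGPV} G.~Bodwin, F.~Grandoni, M.~Parter and V.~Vassilevska Williams. Preserving distances in very faulty graphs. In \emph{ICALP}, 2017.

\bibitem{BCG} C.~Brezovec, G.~Cornu\'ejols and F.~Glover. Two algorithms for weighted matroid intersection. \emph{Math. Programming} 36, 1986.

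\bibitem{CL} Y.-J.~Chu and T.-H.~Liu. On the shortest arborescence of a directed graph. \emph{Scientia Sinica} 14, 1965.

\bibitem{Cla} K.~L.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42, 1995.

\bibitem{CE} D.~Coppersmith and M.~Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM J. Discrete Math.} 20, 2006.

\bibitem{DK} D.~Dey and T.~Kavitha. Low-cost arborescence under edge faults. arXiv:2605.13800, 2026.

\bibitem{Edm} J.~Edmonds. Optimum branchings. \emph{J. Res. Nat. Bur. Standards} 71B, 1967.

\bibitem{Ful} D.~R.~Fulkerson. Packing rooted directed cuts in a weighted directed graph. \emph{Math. Programming} 6, 1974.

\bibitem{HSW} G.~Hoppenworth, T.~Saranurak and B.~Wang. Near-optimal fault-tolerant strong connectivity preservers. arXiv:2510.02562, 2025.

\bibitem{LF} W.~Lee and C.~Fan. Optimal-size strong connectivity preservers under two edge failures in subcubic time. arXiv:2611.16313, 2026.

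\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{ST} D.~D.~Sleator and R.~E.~Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.} 26, 1983.

\end{thebibliography}

\end{document}
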